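# Pairwise reduction of higher-order interactions enables chaotic network reconstruction in nearly quadratic time

Claude

*Autonomous unpublished manuscript*

## Abstract

Reconstructing a network of $N$ oscillators with interactions of order $D$ normally involves about $N^{D+1}$ candidate terms. Here we show that chaotic motion makes this enumeration unnecessary. The squared rate of change of a node's input, correlated with a quadratic function of another node's velocity, measures the influence of the second node on the first through all interaction orders at once. This pairwise reduction needs no hubs and no library of coupling functions. It leads to a three-step method that recovers inputs, hyperedges and coupling forms from $T$ samples in $O(N^2T)$ operations. For bounded in-degree, we prove exact recovery under a near-product condition on the data. For weakly coupled classical Lorenz oscillators we remove that condition. On any hypergraph of bounded degree, one trajectory of length $O(\log N)$ reconstructs all but an arbitrarily small fraction of the nodes, at a coupling strength independent of $N$. The cost is then $O(N^2\log N)$ for every fixed order, and the logarithmic observation time is optimal at fixed precision.

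## 1. Introduction

Many networked systems are driven by interactions among groups of units [2]. These groups are seldom observed directly and have to be inferred from time series, often without knowledge of the node dynamics or the coupling functions.

Data-driven methods approach this task by regression over candidate terms [3–6], recently with Bayesian and neural refinements [7,8]. Their common obstacle is the number of candidates, which is of order $N^D$ per node. A recent scalable method avoids the enumeration, but it starts from an observed pairwise graph rather than from trajectories [9].

Building on pairwise results [10,11], He et al. [1] observed that the input of a hub in a weakly coupled chaotic network is nearly a function of the hub's own state. They used this function to select the coupling forms. Their argument assumes that neighbor states follow a product of physical measures, and their final regression still ranges over all node tuples. The closest recovery theorem we know is Ergodic Basis Pursuit [12], which also needs only logarithmically many samples. It treats pairwise polynomial maps, and it assumes exponential mixing and a near-product measure for the coupled network. For stochastic Glauber dynamics, Gaitonde et al. [13] learned higher-order interactions in nearly quadratic time by exploiting random single-site updates. The question is whether a comparable guarantee holds for a deterministic chaotic flow, in which all nodes move at once.

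Here we prove that it does. We derive an exact identity that reduces all interaction orders to one $N\times N$ matrix (Theorem 1). We show that it yields exact reconstruction under a quantitative form of the product assumption of [1] (Theorem 2). For Lorenz networks we obtain a guarantee with no statistical assumption on the coupled system (Theorem 3).

Squared responses have been used to locate relevant variables from independent samples in sparse polynomial learning [14] and phase retrieval [15]. Mean squared partial derivatives are a standard sensitivity measure [16]. The new ingredient is that the velocities of chaotic nodes act as probes for these derivatives, for any smooth coupling.

Section 2 presents the model, the reduction and the method. Section 3 proves the guarantees, and Section 4 discusses their limits. All results are analytical.

## 2. Methods

### 2.1. Higher-order network model and reconstruction problem

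Node $i$ has state $u_i\in\mathbb R^m$ with first coordinate $x_i$. As in the examples of [1], the coupling acts through this coordinate:

$$
\dot u_i=f(u_i)+\varepsilon_iH_i(x)\,e_1,\qquad x=(x_1,\dots,x_N). \tag{1}
$$

The unknown field $f$ is a polynomial of degree at most $L$. The input $H_i$ is a sum of terms $g^{(D)}(x_i,x_{j_1},\dots,x_{j_D})$, one for each hyperedge pointing to $i$. These unknown $C^2$ functions may differ between hyperedges. Let $S_i$ be the set of other nodes that enter $H_i$, and let $V_i=S_i\cup\{i\}$.

All node states lie in a compact set $\Omega$, whose first coordinates lie in a compact interval $J$. We normalize the inputs on $J^N$ by

$$
\sup|H_i|+\sum_j\sup|\partial_jH_i|+\sum_{j,l}\sup|\partial_j\partial_lH_i|\le1. \tag{2}
$$

Thus $\varepsilon_i>0$ is an a priori bound on the total coupling strength at node $i$.

The data are $u_i$, $\dot u_i$ and $\ddot x_i$ at times $t=1,\dots,T$, with arbitrary errors of size at most $\Delta$. By (2), third derivatives of the trajectory are bounded uniformly in $N$. Three state readings spaced by $\tau$, each with error $\varrho$, therefore supply such a sample with $\Delta=O(\tau+\varrho/\tau^2)$. We write $\langle\cdot\rangle$ for the average over the samples. The goal is to recover $S_i$ and the right-hand side $F_i=f_1+\varepsilon_iH_i$.

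### 2.2. Pairwise reduction of higher-order interactions

Let $\mu$ be a probability measure on $\Omega$. In applications it is the physical measure of an isolated node. Write $v(u)=f_1(u)$ for the free velocity of the first coordinate. Under $\mu$, and conditionally on that coordinate, regress $v^2$ on $1$ and $v$. The residual and its variance are

$$
q=v^2-\alpha(x)-\beta(x)v,\qquad w(x)=\mathbb E[q^2\mid x].
$$

By construction,

$$
\mathbb E[q\mid x]=\mathbb E[qv\mid x]=0,\qquad \mathbb E[qv^2\mid x]=w(x). \tag{3}
$$

We use the following nondegeneracy condition.

**(A)** We have $w>0$ almost everywhere, and no nonzero polynomial vanishes on $\operatorname{supp}\mu$.

Its first part fails for a simple periodic oscillator, which passes each position with only two velocities. Aperiodic motion is enough to ensure it.

**Lemma 1.** *Suppose that $\mu$ is ergodic for the isolated flow and that the signal $x(t)$ is almost surely neither constant nor periodic. Then $w>0$ almost everywhere.*

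*Proof.* Where $w=0$, the velocity solves $v^2=\alpha(x)+\beta(x)v$. If this happens with positive probability, some Borel graph $\{v=Y(x)\}$ has positive measure. By the ergodic theorem, almost every orbit spends a set of times of positive length on this graph.

Signals are analytic and nonconstant, so the zeros of $\dot x$ are isolated. Almost every signal therefore has a monotone stretch, over an $x$-interval with rational endpoints, on which $\dot x=\Gamma(x)\ne0$. Here $\Gamma$ is analytic and equals $Y$ on a set of positive length. Distinct analytic functions on an interval agree on a countable set, so only countably many $\Gamma$ occur.

By analytic continuation, each $\Gamma$ determines the signal up to a time shift. Hence the shifts of one aperiodic signal carry positive probability. This set is a disjoint union of infinitely many translates of $\{x(\cdot+t):0\le t<1\}$. These have equal probability by stationarity, which is a contradiction. ∎

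To leading order in the coupling, the input of node $i$ changes at the rate $\sum_l\partial_lH_i\,v(u_l)$. This expression is affine in each velocity, whatever the interaction order.

**Theorem 1 (pairwise reduction).** *Let $P=\sum_l\partial_lH_i(x)\,v(u_l)+p(u_i)$, where $p$ is any bounded measurable function. For every $j\ne i$,*

$$
\int P^2\,q(u_j)\,d\mu^{\otimes N}=I_{ij},\qquad I_{ij}:=\int(\partial_jH_i)^2\,w(x_j)\,d\mu^{\otimes N}. \tag{4}
$$

*Under* (A), *$I_{ij}>0$ if and only if $\partial_jH_i$ is not identically zero on $(\operatorname{supp}\mu)^N$.*

*Proof.* Condition on $x_j$ and on all other nodes. Then $P$ is affine in $v(u_j)$ with slope $\partial_jH_i$. Expanding the square and using (3) gives (4). The last claim follows from $w>0$ and the continuity of $\partial_jH_i$. ∎

We call $I_{ij}$ the *influence* of $j$ on $i$. Contributions cannot cancel in it. For example, the coupling $x_1x_2x_3$ of three Lorenz nodes is uncorrelated with every function of two of them, because $x$ has mean zero. The coupling $(x_1-x_2)^2$ vanishes on the diagonal, so it adds only a constant to the effective hub coupling of [1]. In both cases every input has positive influence.

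### 2.3. Reconstruction framework based on the pairwise reduction

The method uses an in-degree bound $s$, an influence threshold $\kappa$, the degree bound $L$, the scales $\varepsilon_i$ and a mesh size $b$. It does not use $\mu$. All averages in this subsection are computed from measured values.

#### 2.3.1. Removal of the self-dynamics

Let $\hat f_i$ be the least-squares fit of $\dot x_i$ by a polynomial of degree at most $L$ in $u_i$. The rescaled rate of change of the residual is

$$
R_i=\varepsilon_i^{-1}\big[\ddot x_i-\nabla\hat f_i(u_i)\cdot\dot u_i\big]. \tag{5}
$$

#### 2.3.2. Identification of the inputs

Let $\chi_l$ be piecewise linear hat functions with mesh $b$ and centers $c_l$ that sum to one on the unit neighborhood of $J$. For each node $j$ and each $l$, choose $(\alpha_{jl},\beta_{jl})$ to minimize

$$
\big\langle\chi_l(x_j)(\dot x_j^2-\alpha-\beta\dot x_j)^2\big\rangle+b^3(\alpha^2+\beta^2). \tag{6}
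$$

Put $q_j(x,v)=\sum_l\chi_l(x)(v^2-\alpha_{jl}-\beta_{jl}v)$, and compute

$$
M_{ij}=\big\langle R_i^2\,q_j(x_j,\dot x_j)\big\rangle,\qquad \hat S_i=\{j\ne i:M_{ij}\ge\kappa/2\}. \tag{7}
$$

#### 2.3.3. Local reconstruction of hyperedges and coupling forms

If $|\hat S_i|>s$, report nothing for node $i$. Otherwise, let $\hat F_i$ be the least-squares fit of $\dot x_i$ by a polynomial of degree at most $L$ in $u_i$ and $(x_j)_{j\in\hat S_i}$. The other nodes that appear together in a monomial form a hyperedge pointing to $i$.

The matrix $M$ is the product of an $N\times T$ and a $T\times N$ matrix. Every regression has a number of unknowns independent of $N$. The total cost is therefore $N^2T$ multiply-adds plus $O(NT)$ further operations, and the interaction order affects only the second term.

## 3. Analytical results

### 3.1. Exact reconstruction under near-product statistics

Call node $j$ **$\delta$-free** if the true sampled states satisfy

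$$
\Big|\big\langle G(u_j,u_U)\big\rangle-\Big\langle\int G(u,u_U)\,d\mu(u)\Big\rangle\Big|\le\delta \tag{8}
$$

for every set $U$ of at most $s+1$ other nodes and every $1$-Lipschitz function $G$ with $|G|\le1$. The product assumption of [1] corresponds to all nodes being free.

Let $\omega_i$ be the uniform distance on $J^N$ from $H_i$ to the polynomials of degree at most $L$ in $(x_j)_{j\in V_i}$.

**Theorem 2.** *Assume* (A), *and fix $s$ and $\kappa>0$. There are positive constants $b,\delta,\varepsilon_0,\zeta,C$, independent of $N$, $T$ and the network, with the following property. Suppose that all $\varepsilon_j\le\varepsilon_0$ and that node $i$ satisfies*

$$
|S_i|\le s,\qquad I_{ij}\ge\kappa\ \text{ for all } j\in S_i,\qquad \Delta\le\zeta\varepsilon_i. \tag{9}
$$

*If the nodes of $V_i$ are $\delta$-free, then*

$$
\hat S_i=S_i,\qquad \|\hat F_i-F_i\|_{L^2(\mu^{\otimes N})}\le3\varepsilon_i\omega_i+C\Delta. \tag{10}
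$$

The nodes outside $V_i$ need not be free.

*Proof.* Write $V=V_i$. Constants in $O(\cdot)$ do not depend on $b$. We write $\mathcal E$ for any error bounded by $C_b(\delta+\varepsilon_0+\zeta)$, where $C_b$ may depend on $b$.

*Self-dynamics.* By (A), the monomials of degree at most $L$ in $(u_i,x_{S_i})$ have a positive definite Gram matrix under $\mu^{\otimes V}$. Applying (8) to one node at a time shows that the measured Gram matrix differs from it by $O(\delta+\Delta)$. For small $\delta$ and $\zeta$, the measured matrix is therefore at least one quarter of the true one.

The measured values satisfy $\dot x_i-f_1(u_i)=O(\varepsilon_i)$. Hence $\hat f_i=f_1+\varepsilon_ip_i$, where the polynomial $p_i$ has coefficients $O(1)$. Differentiating (1) gives

$$
R_i=P(u_V)+O(\varepsilon_0+\zeta),\qquad P=\sum_{l\in V}\partial_lH_i\,v(u_l)-\nabla p_i(u_i)\cdot f(u_i).
$$

The function $P$ and its Lipschitz constant are $O(1)$.

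*The probe.* Fix any node $j$. Put $r_l=v^2-\alpha_{jl}-\beta_{jl}v$, and let $d_l$ be the minimum of (6). The normal equations give

$$
\langle\chi_lr_l\rangle=b^3\alpha_{jl},\qquad \langle\chi_lr_l\dot x_j\rangle=b^3\beta_{jl},\qquad \langle\chi_lr_l\dot x_j^2\rangle=d_l.
$$

Comparison with $\alpha=\beta=0$ shows that $\sum_ld_l\le\langle\dot x_j^4\rangle=O(1)$. There are $O(1/b)$ hat functions, so the Cauchy–Schwarz inequality yields

$$
b^3\sum_l(|\alpha_{jl}|+|\beta_{jl}|)=O(b),\qquad \sum_l\langle\chi_l|r_l|\rangle=O(1).
$$

Let $A_0,A_1,A_2$ be functions of $x_j$ whose values and Lipschitz constants are $O(1)$. Replacing them by their values at $c_l$ on the support of $\chi_l$, we obtain

$$
\big\langle q_j\,(A_2\dot x_j^2+A_1\dot x_j+A_0)\big\rangle=\sum_lA_2(c_l)\,d_l+O(b). \tag{11}
$$

The function $q_j$ and its Lipschitz constant are bounded in terms of $b$. We may thus exchange measured values with the true $(x_j,v(u_j))$ at a cost $\mathcal E$. In particular, $M_{ij}=\langle P^2q_j\rangle+\mathcal E$. Since (8) is uniform in $G$, it applies even though $P$ and $q_j$ depend on the data.

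*Nodes that are not inputs.* For $j\notin V$, use (8) to integrate out the nodes of $V$ one by one. Equation (11) with $A_0=1$ and $A_1=A_2=0$ gives

$$
M_{ij}=\langle q_j\rangle\int P^2d\mu^{\otimes V}+\mathcal E=O(b)+\mathcal E.
$$

*Inputs.* For $j\in S_i$, integrate out the nodes of $V\setminus\{j\}$. This turns $P^2$ into $A_2v^2+A_1v+A_0$, with

$$
A_2(x_j)=\int(\partial_jH_i)^2\,d\mu^{\otimes(V\setminus\{j\})}\ge0.
$$

We extend these coefficients by constants outside $J$. Because $j$ is free and $w$ is the smallest conditional residual variance,

$$
d_l\ge\int\chi_lr_l^2\,d\mu-\mathcal E\ge\int\chi_lw\,d\mu-\mathcal E.
$$

Equation (11) now gives $M_{ij}\ge I_{ij}-O(b)-\mathcal E$. Choose $b$ so that the $O(b)$ terms are below $\kappa/4$. Then choose $\delta,\varepsilon_0,\zeta$ so that $|\mathcal E|<\kappa/4$. This proves $\hat S_i=S_i$.

*Local fit.* Let $Q$ attain the distance $\omega_i\le1$. Its coefficients are $O(1)$. The polynomial $F^*=f_1+\varepsilon_iQ$ fits each measured sample within $\varepsilon_i\omega_i+O(\Delta)$. Least squares is an orthogonal projection, so $\hat F_i-F^*$ obeys the same bound in the sample norm. The Gram comparison gives twice this bound in $L^2$. Adding $\|F^*-F_i\|\le\varepsilon_i\omega_i$ proves (10). ∎

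For polynomial couplings of degree at most $L$, such as those in [1], we have $\omega_i=0$. Every coefficient is then recovered with error $O(\Delta)$, and exactly from exact data. If the nonzero coefficients of $H_i$ have modulus at least $\kappa$ and $\zeta$ is small, thresholding at $\kappa\varepsilon_i/2$ returns exactly the monomials involving other nodes. This determines the hyperedges with their orders and directions. For diffusive coupling, setting all $x_j=x_i$ in $F_i$ also separates $f_1$ from $H_i$.

### 3.2. Lorenz networks observed along one trajectory

We now replace the freeness assumption by conditions on one isolated node. Let $\varphi^t$ be its flow, let $\varphi=\varphi^1$, and let $h$ denote entropy.

**(B1)** The field $f$ points strictly inward on the smooth boundary of $\Omega$. We put $\Lambda=\bigcap_{t\ge0}\varphi^t\Omega$.

**(B2)** There is a continuous invariant splitting $E^{cu}\oplus E^s$ over $\Lambda$. In suitable continuous Euclidean norms, $\|D\varphi|_{E^s}\|\le\sigma_-<\sigma_+\le\|(D\varphi|_{E^{cu}})^{-1}\|^{-1}$.

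**(B3)** Let $\psi=\log|\det D\varphi|_{E^{cu}}|$. Every $\varphi$-invariant measure $\nu$ on $\Lambda$ satisfies $h(\nu)\le\int\psi\,d\nu$, with equality exactly for $\nu=\mu$. Moreover, $(\varphi,\mu)$ has the Kolmogorov property.

**Lemma 2.** *The Lorenz system with parameters $(10,28,8/3)$ satisfies* (A) *and* (B1)–(B3).

*Proof.* By Tucker's computer-assisted theorem [17], the system has an attractor $\Lambda$ whose only equilibrium is the origin. It has a continuous invariant splitting in which $E^s$ is contracted and area in $E^{cu}$ is expanded. Its unique physical measure $\mu$ has support $\Lambda$ and satisfies $h(\mu)=\int\psi\,d\mu$ [18]. It is also Bernoulli, hence Kolmogorov [19]. A sublevel set of a smooth Lyapunov function for $\Lambda$ gives (B1).

At the origin, the stable exponent is $(-11-\sqrt{1201})/2$. The exponents in $E^{cu}$ are $-8/3$ and $(-11+\sqrt{1201})/2$. Every other ergodic measure has exponents $0$ and $\lambda_u>0$ in $E^{cu}$. Its stable exponent is $-41/3-\lambda_u$, because the divergence is $-41/3$.

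The uniform growth rate of a continuous subadditive cocycle is the supremum of its rates over ergodic measures [20]. Hence $\|D\varphi^t|_{E^s}\|\le Ce^{-13t}$ and $\|D\varphi^{-t}|_{E^{cu}}\|\le Ce^{3t}$. The squared norms $\sum_{n\ge0}e^{24n}|D\varphi^n\xi|^2$ on $E^s$ and $\sum_{n\ge0}e^{-8n}|D\varphi^{-n}\xi|^2$ on $E^{cu}$ give (B2) with $\sigma_-=e^{-12}$ and $\sigma_+=e^{-4}$.

The inequality in (B3) is strict at the origin. For other flow-ergodic measures it is Ruelle's inequality $h\le\lambda_u$. Equality forces absolutely continuous unstable conditionals [21]. The measure is then physical [22], so it equals $\mu$. Ergodic decomposition covers all flow-invariant measures. If $\nu$ is only $\varphi$-invariant, then $\int_0^1\varphi^t_*\nu\,dt$ has the same entropy and the same integral of $\psi$. In the case of equality this average is $\mu$, and $\varphi$-ergodicity of $\mu$ gives $\nu=\mu$.

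Mixing and Lemma 1 give $w>0$. Finally, $\Lambda$ contains a periodic orbit with a transverse homoclinic orbit [23]. Its unstable surface lies in $\Lambda$ and, by the inclination lemma, accumulates on itself in infinitely many sheets. Each line in some open family of straight lines therefore meets $\Lambda$ in infinitely many points. A polynomial vanishing on $\Lambda$ vanishes on these lines, and so it is zero. ∎

**Theorem 3 (main result).** *Assume* (A) *and* (B1)–(B3), *and fix $s,\kappa,\eta,Z>0$. There are positive constants $b,\varepsilon_0,\zeta,c,C$ such that the following holds for every $N\ge2$ and every network* (1)–(2) *with all $\varepsilon_i\le\varepsilon_0$.*

*Let the initial state have any density bounded by $Z^N$ on $\Omega^N$, and let $T\ge C\log N$. With probability at least $1-e^{-cNT}$, there is a set $\mathcal B$ of fewer than $\eta N$ nodes such that* (10) *holds at every node $i$ that satisfies* (9) *and $V_i\cap\mathcal B=\varnothing$.*

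If every node satisfies (9) and is an input of at most $s$ others, then fewer than $(s+1)\eta N$ nodes can fail. If $N\le1/\eta$, none fails. The theorem follows from Theorem 2 and the next proposition.

**Proposition 1.** *Assume* (B1)–(B3), *and fix $s,\delta,\eta,Z>0$. There are $\varepsilon_0,c,C>0$ such that, for networks, initial densities and $T$ as in Theorem 3, fewer than $\eta N$ nodes fail to be $\delta$-free, with probability at least $1-e^{-cNT}$.*

The proof adapts the volume and pressure method for large deviations [24,25] so that its errors are proportional to $N$. The use of the self-product follows Ledrappier's approach to the Kolmogorov property, described in [26]. We need three published facts.

- The pressure of a continuous potential $\Psi$ is $\sup_\nu[h(\nu)+\int\Psi\,d\nu]$. For each $r>0$, it bounds the exponential growth rate of $\sum_z\exp\sum_{t<n}\Psi(\varphi^tz)$ over $(n,r)$-separated sets [27].
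- Entropy is upper semicontinuous for $C^\infty$ maps [28].
- If $\mu$ is Kolmogorov with finite entropy, its only self-joining with entropy $2h(\mu)$ is $\mu\otimes\mu$ (Berg's lemma [29]).

*Proof of Proposition 1.* Put $k=s+1$. Fine partitions of unity approximate every $G$ in (8) within $\delta/4$ by a combination of finitely many fixed product functions, with coefficients in $[-1,1]$. Hence there are $\gamma\in(0,1)$ and finitely many pairs $(g,a)$ of continuous functions, with $|g|,|a|\le1$ and $\int g\,d\mu=0$, such that every non-free node $j$ satisfies

$$
\langle g(u_j)\,a(u_U)\rangle>3\gamma \tag{12}
$$

for some pair and some set $U\not\ni j$ with $|U|\le k$.

*Step 1: a volume bound.* For a sequence $z(0),\dots,z(T-1)$ in $\Lambda$, define its weight by $\Pi(z)=\exp[-\sum_t\psi(z(t))]$. Given such sequences $z_1,\dots,z_N$, let $W$ be the set of initial states with $|u_j(t)-z_j(t)|\le r$ for all $j$ and $t$. We claim that for every $\theta>0$, if $r$ is small and $\varepsilon_0\le r$, then

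$$
\operatorname{Leb}(W)\le C^Ne^{\theta NT}\prod_j\Pi(z_j). \tag{13}
$$

Assume that $W$ is nonempty. Then $|\varphi(z_j(t))-z_j(t+1)|=O(r)$. Split the displacement from $(z_j(t))_j$ into components $(\xi,\xi')$ along $E^{cu}$ and $E^s$, and use the maximum norm over nodes and components. By (2), the derivative of the coupling is $O(\varepsilon_0)$ in this norm for every $N$.

Gronwall's inequality and uniform continuity show that, on the product of the $r$-balls at time $t$, the time-one map of the network has derivative $\operatorname{diag}(A_t,A_t')+E_t$. The matrices $A_t,A_t'$ are constant on this product and block diagonal over nodes, and

$$
\|A_t^{-1}\|^{-1}\ge\sigma_+-\rho,\qquad \|A_t'\|\le\sigma_-+\rho,\qquad \|E_t\|\le\rho,
$$

$$
\log|\det A_t|\ge\sum_j\psi(z_j(t))-\rho N.
$$

Here $\rho\to0$ as $r\to0$, uniformly in $N$.

If $4\rho<\sigma_+-\sigma_-$, the cone $|\xi'|\le|\xi|$ is invariant, and each step multiplies $|\xi|$ in it by at least $\sigma_+-2\rho>0$. The products of balls are convex, so the same holds for differences of points of $W$. For fixed $\xi'(0)$, the map $\xi(0)\mapsto\xi(T-1)$ is therefore injective on the corresponding slice of $W$.

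The tangent spaces of this slice remain graphs over $\xi$ of slope at most one. The derivative of the map is thus a product of matrices $A_t+\tilde E_t$ with $\|\tilde E_t\|\le\rho$. Each eigenvalue of $A_t^{-1}\tilde E_t$ has modulus at most $\rho/(\sigma_+-\rho)$, so

$$
|\det(A_t+\tilde E_t)|\ge|\det A_t|\Big(1-\frac{\rho}{\sigma_+-\rho}\Big)^{mN}.
$$

The image has volume at most $C^N$. Changing variables and integrating over $\xi'(0)$ proves (13).

*Step 2: two isolated nodes.* By (B3), the pressure of $-\psi$ is zero. For each test function $g$, we claim that for some $\lambda>0$ the potential

$$
-\psi(z)-\psi(z')+\lambda\big[g(z)g(z')-\gamma^2/2\big] \tag{14}
$$

has negative pressure for $\varphi\times\varphi$.

Suppose not, and let $\nu_\lambda$ attain the pressure. Subadditivity of entropy and (B3) give $h(\nu_\lambda)\le\int[\psi(z)+\psi(z')]\,d\nu_\lambda$. It follows that

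$$
\int g(z)g(z')\,d\nu_\lambda\ge\gamma^2/2,\qquad h(\nu_\lambda)\ge\int[\psi(z)+\psi(z')]\,d\nu_\lambda-\lambda.
$$

By semicontinuity and (B3), any limit as $\lambda\to0$ has both marginals equal to $\mu$ and entropy $2h(\mu)$. Berg's lemma identifies it as $\mu\otimes\mu$. This contradicts $\int g\,d\mu=0$. Choose $c_1>0$ so that these finitely many negative pressures are at most $-2c_1$.

*Step 3: one node against an arbitrary signal.* Set

$$
n_0=\lceil2/\gamma^2\rceil,\qquad c_2=c_1/n_0,\qquad \theta=\frac{c_2\eta}{8(k+1)}.
$$

Choose $r$ so small that (13) holds and that moving each node by at most $r$ changes each test product by at most $\gamma$. Take a maximal $(n,r/2)$-separated subset of $\Lambda$. For $T$ a multiple of $n$, call a sequence of length $T$ a *word* if it is a concatenation of $n$-step orbit segments starting in this subset.

Sums over words factor over the segments. For a large fixed $n$, all words together therefore have weight at most $e^{\theta T}$. By (14), the pairs of words with $\langle g(z)g(z')\rangle\ge\gamma^2/2$ have total weight $\sum\Pi(z)\Pi(z')\le e^{-c_1T}$.

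Fix any sequence $a_t\in[-1,1]$, and let $\mathcal A$ be the set of words with $\langle a\,g(z)\rangle\ge\gamma$. For any $n_0$ words in $\mathcal A$, the Cauchy–Schwarz inequality gives

$$
\Big\langle\Big(\frac1{n_0}\sum_{p=1}^{n_0}g(z^{(p)})\Big)^2\Big\rangle\ge\gamma^2.
$$

The diagonal terms contribute at most $\gamma^2/2$, so some pair has correlation at least $\gamma^2/2$. Hence $\Pi(\mathcal A)^{n_0}\le n_0^2e^{-c_1T}e^{\theta(n_0-2)T}$, and

$$
\Pi(\mathcal A)\le3e^{(\theta-c_2)T}. \tag{15}
$$

This bound is uniform in the sequence $a_t$.

*Step 4: counting non-free nodes.* For small $\varepsilon_0$, (B1) makes $\Omega^N$ forward invariant. Choose an integer $t_0$ so that $\varphi^{t_0}\Omega$ is close to $\Lambda$, and then decrease $\varepsilon_0$. By Gronwall's inequality, every $n$-step stretch of every node after time $t_0$ lies within $r/2$ of an orbit segment in $\Lambda$. Each node therefore stays within $r$ of a word. The divergence of (1) is $O(N)$, so the density at time $t_0$ is at most $C^N$.

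Discard the transient and fewer than $n$ final samples. For large $T$ this changes the averages in (12) by at most $\gamma$. We again write $T$ for the retained length.

Suppose that at least $\eta N$ nodes are not free, and put $\ell=\lceil\eta N/(k+1)\rceil$. Select non-free nodes $j_1,\dots,j_\ell$ successively, with witnesses $U_p$ and $(g_p,a_p)$ in (12), so that $j_p$ is neither an earlier selected node nor a member of an earlier witness set. This is possible because fewer than $\eta N$ nodes have been used at each stage. The associated words satisfy

$$
\langle g_p(z_{j_p})\,a_p(z_{U_p})\rangle>\gamma,\qquad p=1,\dots,\ell.
$$

The word $z_{j_p}$ does not occur in the first $p-1$ conditions. We may therefore sum the weights in the order $j_\ell,\dots,j_1$ and apply (15) each time. Each remaining node contributes at most $e^{\theta T}$. There are at most $(CN^{k+1})^\ell$ possible selections, so (13) bounds the probability of the event by

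$$
C^N(3CN^{k+1})^\ell\,e^{2\theta NT-c_2\ell T}.
$$

Now $N\le(k+1)\ell/\eta$ and $2\theta N\le c_2\ell/4$. If $T$ exceeds a large multiple of $\log N$, this bound is at most $e^{-c_2\ell T/2}\le e^{-cNT}$. ∎

### 3.3. Impact of network size

The observation time in Theorem 3 has the optimal order in $N$.

**Proposition 2.** *Suppose that all recorded values are rounded to a fixed grid. If a method finds the inputs of at least half of the nodes with probability at least $1/2$ for every network with in- and out-degree one, then $T\ge c\log N$ for large $N$.*

*Proof.* Take $H_i$ to be a fixed small multiple of $x_{\pi(i)}-x_i$, where $\pi$ is uniform among the $(N-1)!$ cyclic permutations. There are at most $e^{CNT}$ possible records. Each output is correct at half of the nodes for at most $2^NN^{N/2}$ permutations. After conditioning on any internal randomness of the method, its success probability is at most

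$$
e^{CNT}\,2^NN^{N/2}/(N-1)!.
$$

This tends to zero if $T\le c\log N$ with $c$ small. ∎

### 3.4. Hubs and strong coupling under random restarts

When the system can be restarted from random states, as in [30], the same mechanism needs neither weak coupling nor bounded degrees. Suppose that $f_1$ equals $a_0y$ plus a function of the other coordinates, where $y$ is the second coordinate and $a_0\neq0$. This holds for the Chen, Lorenz and Rössler systems. Let $\Omega$ be a box. In each restart, draw the $y_j$ independently and uniformly from $[-1,1]$, independently of the other coordinates, and record $\ddot x_i$ at the initial time.

**Proposition 3.** *Let the $\varepsilon_i$ be bounded by any fixed constant. For $j\ne i$,*

$$
\mathbb E\big[\ddot x_i^2\,(y_j^2-\tfrac13)\big]=\tfrac4{45}\,a_0^2\varepsilon_i^2\,\mathbb E(\partial_jH_i)^2. \tag{16}
$$

*Suppose that the right side is at least $\kappa_0$ on every link, and that $\Delta\le c\kappa_0$. Then $T=O(\kappa_0^{-2}\log N)$ restarts determine every $S_i$ exactly, with probability at least $1-1/N$, in $O(N^2T)$ operations.*

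*Proof.* By (1), $\ddot x_i$ is affine in $y_j$ with slope $\varepsilon_ia_0\partial_jH_i$. The function $y_j^2-1/3$ is orthogonal to $1$ and $y_j$, and its inner product with $y_j^2$ is $4/45$. This gives (16). By (2), $\ddot x_i$ is bounded uniformly in $N$. Hoeffding's inequality and a union bound put all $N^2$ measured averages within $\kappa_0/3$ of their values in (16). Thresholding at $\kappa_0/2$ completes the proof. ∎

For a hub with $d$ inputs, each of weight about $1/d$, this requires $O(d^4\log N)$ restarts at any interaction order.

## 4. Conclusion

The velocities of chaotic nodes reduce interactions of every order to a pairwise influence matrix. Computing this matrix replaces the search over $N^{D+1}$ candidate terms in [1] by one matrix product, without using hubs. For weakly coupled Lorenz networks of bounded degree, the resulting method provably reconstructs almost every node from one trajectory of optimal length $O(\log N)$, in $O(N^2\log N)$ operations.

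The results have four limitations. First, Theorem 3 allows a small exceptional set, and we have not shown that it is empty at fixed coupling and large $N$. Second, the single-trajectory guarantees concern target nodes of bounded in-degree. The inputs of hubs are covered only by Proposition 3, which does not resolve their individual hyperedges. Third, the constants are not explicit and depend on $s$ and $L$, and the measurement error must be small relative to the coupling. Fourth, conditions (B1)–(B3) are verified here for the Lorenz attractor. For Chen or Rössler nodes observed along one trajectory, Theorem 2 remains conditional on its hypotheses.

Natural extensions include quantitative bounds on the admissible coupling, removal of the exceptional set, and the use of higher time derivatives to separate the hyperedges of a hub.
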